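\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newcommand{\set}[1]{\left\{#1\right\}}
\def\uu{\mathcal U}
\def\uf{\mathcal U_F}
\def\ufc{\overline{\mathcal U_F}}
\def\wf{\mathcal W_F}
\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\numberwithin{equation}{section}

\begin{document}

\title{Unique expansions with arbitrary digits and bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Vries and Komornik determined the closure of the set of numbers having a unique expansion in a base $q>1$, and the bases for which this set is closed. Their theory has since been extended to all alphabets of consecutive integers and, in part, to two digits with two different bases.

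We treat any finite number of real digits, each with its own positive or negative base, assuming only that the representable numbers form an interval. We determine the closure of the univoque set and decide when the set is closed. We also find all its possible topological types: there are countably many, and each has finite Cantor--Bendixson rank. Without the assumption, the closure may add uncountably many points and the rank may exceed any given countable ordinal, even for a single integer base.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}\label{s1}

Expansions in non-integer bases go back to R\'enyi \cite{R}, and the study of their uniqueness to Erd\H os, Horv\'ath and Jo\'o \cite{EHJ}. For $q>1$ let $\uu_q$ be the set of numbers that can be written in exactly one way as $\sum c_iq^{-i}$ with integers $0\le c_i<q$, and let $\uu=\set{q:1\in\uu_q}$. De Vries and Komornik \cite[Theorems 1.3--1.5]{DK} proved that $\uu_q$ is closed if and only if $q\notin\overline{\uu}$. For $q\in\overline\uu$ they identified the closure of $\uu_q$, and showed that the added points form a countable dense subset of it and have two or $\aleph_0$ expansions.

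With Loreti \cite{DKL} they extended these results to every alphabet $\set{0,\ldots,M}$. Meanwhile, expansions with general real digits \cite{P} and with several bases \cite{Li,ZKL} had been introduced. Komornik, Li and Zou \cite{KLZ} studied the topological problem for two digits and two bases by dividing the parameters into twelve classes. In six of them, \cite[Theorem 1.15]{KLZ} reduces closedness to the question of whether one particular point lies in the closure. For any number of increasing similitudes, Baker, Dajani and Jiang \cite{BDJ} gave a sufficient condition for closedness.

Here we solve the problem for all digits and bases whose representable numbers fill an interval. Linearity plays no role, so we work in the following setting.

A \emph{system} is a family $F=(f_1,\ldots,f_m)$ of injective contractions of a nondegenerate compact interval $J$ into itself such that
\begin{equation}\label{11}
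J=f_1(J)\cup\cdots\cup f_m(J).
\end{equation}
For a word $w=c_1\ldots c_n$ we write $f_w=f_{c_1}\circ\cdots\circ f_{c_n}$ and $J_w=f_w(J)$. A sequence $(c_i)$ is an \emph{expansion} of $x$ if $x\in J_{c_1\ldots c_n}$ for all $n$. The \emph{univoque set} $\uf$ consists of the numbers with exactly one expansion. If $f_i(x)=(x+d_i)/q_i$ with real digits $d_i$ and real bases $|q_i|>1$, then $(c_i)$ is an expansion of $x$ if and only if
\begin{equation*}
x=\sum_{n=1}^\infty\frac{d_{c_n}}{q_{c_1}\cdots q_{c_n}},
\end{equation*}
and \eqref{11} says that these sums fill $J$. The intervals $J_i$ may overlap in any manner.

We shall expand the two sides of a number separately. Each $x>\min J$ in $J$ has a left \emph{side} $x^-$, whose \emph{neighborhoods} are the nonempty intervals $(y,x)\subset J$. Right sides $x^+$ are defined symmetrically, and $x$ is the \emph{base point} of $x^\pm$. An interval \emph{covers} a side if it contains one of its neighborhoods. A sequence $(c_i)$ is an \emph{expansion of a side} if every $J_{c_1\ldots c_n}$ covers that side. In the classical case the expansions of $x^-$ are the infinite expansions of $x$. We call a side
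\begin{itemize}
\item \emph{univoque} if it has exactly one expansion;
\item \emph{accessible} if each of its neighborhoods meets $\uf$;
\item \emph{critical} if exactly one $J_i$ covers it, but at least two contain its base point.
\end{itemize}
There are at most $2m-2$ critical sides (Lemma~\ref{l22}). Let $\wf$ be the set of numbers having a univoque side.

\begin{theorem}\label{t11}
Let $F$ be a system.
\begin{itemize}
\item[\rm (i)] The set $\wf$ is closed, it contains $\uf$, and $\wf\setminus\uf$ is countable. If no critical side is univoque, then $\uf=\wf$.
\item[\rm (ii)] If all critical sides are univoque, then $\ufc=\wf$, this set has no isolated points, and $\wf\setminus\uf$ is dense in it.
\item[\rm (iii)] Suppose that the endpoints of $J$ belong to $\uf$, and let $\xi$ be a univoque side of a number $x\notin\uf$. Then $x$ has either $\aleph_0$ or at most $2m-1$ expansions. If all $f_i$ are increasing, then $2m-1$ may be replaced by $m$.
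\end{itemize}
\end{theorem}

\begin{remarks}\mbox{}
\begin{itemize}
\item In the setting of \cite{DK} the critical sides are the sides $(i/q)^-$, $1\le i<q$, and their mirror images. Each is univoque exactly when $1$ has a unique infinite expansion, that is, when $q\in\overline\uu$ \cite[Corollary 5.4]{DK}. So either all or none of them are univoque, and (i) and (ii) give the dichotomy recalled above.
\item The hypothesis of (iii) holds whenever there is a single base and the digits are distinct. The proof lists all expansions of $x$.
\end{itemize}
\end{remarks}

In general only some of the critical sides are univoque, and these need not be accessible. To settle this case we use a finite graph.

Let $D$ be the set of points lying in exactly one $J_i$, and put $T=f_i^{-1}$ on $D\cap J_i$. Likewise, if a side $\xi$ is covered by $J_i$ and by no other $J_j$, put $T\xi=f_i^{-1}(\xi)$. The \emph{orbit} of $\xi$ consists of those sides $\xi,T\xi,T^2\xi,\ldots$ which are defined. Let $E_0$ be the set of endpoints of $J_1,\ldots,J_m$. Let $E$ be the finite set obtained by adding to $E_0$ all base points occurring in finite orbits of critical sides.

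The components of $J\setminus E$ are called \emph{cells}, and $\nu$ denotes their number. We draw an edge $I\to I'$ between two cells if $I\subset D$ and $I'\subset T(I)$. A cell $I\subset D$ is \emph{marked} if at least one of the following holds:
\begin{itemize}
\item[(M1)] $I$ covers a critical side with an infinite orbit;
\item[(M2)] $T(I)$ contains a point of $E\cap\uf$;
\item[(M3)] $I$ contains a point of $\uf$ whose expansion is periodic with period at most $2\nu$.
\end{itemize}
Conditions (M2) and (M3) concern finitely many points, each with a finite orbit.

\begin{theorem}\label{t12}
Let $F$ be a system.
\begin{itemize}
\item[\rm (i)] A number belongs to $\ufc\setminus\uf$ if and only if the orbit of one of its sides contains an accessible critical side. Hence $\uf$ is closed if and only if no critical side is accessible.
\item[\rm (ii)] Every accessible side is univoque. Conversely, every univoque side whose expansion is not ultimately periodic is accessible.
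\item[\rm (iii)] Let $\xi$ be a univoque critical side with an ultimately periodic expansion, and let $I$ be a cell covering a $T$-periodic side in its orbit. Then $\xi$ is accessible if and only if a path, possibly of length zero, leads from $I$ to a marked cell.
\end{itemize}
\end{theorem}

\begin{remarks}\mbox{}
\begin{itemize}
\item Part (iii) is needed even for a single base. For $q=11/5$ and the digits $0,1,q$, the intervals $J_i$ are $[0,\frac56]$, $[\frac5{11},\frac{85}{66}]$ and $[1,\frac{11}6]$. The critical side $(\frac56)^+$ is fixed by $T$, and so it is univoque. It is not accessible, because $T$ expands $(\frac56,1)$ onto $(\frac56,\frac65)$ and $[1,\frac65]$ misses $D$.
\item For increasing similitudes, $\uf$ is closed if and only if the unique expansions form a subshift of finite type \cite{BDJ}. Theorem~\ref{t12} therefore decides this property too.
\end{itemize}
\end{remarks}

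For two increasing maps the graph can be replaced by an inequality.

\begin{theorem}\label{t13}
Let $F=(f_0,f_1)$ be a system of increasing maps with $J_0=[\min J,b]$ and $J_1=[a,\max J]$, so that the critical sides are $a^-$ and $b^+$.
\begin{itemize}
\item[\rm (i)] The side $a^-$ is accessible if and only if it is univoque and its expansion has no tail $v^\infty$ such that $v$ begins with $1$ and $f_v(a)\le b$.
\item[\rm (ii)] The side $b^+$ is accessible if and only if it is univoque and its expansion has no tail $v^\infty$ such that $v$ begins with $0$ and $f_v(b)\ge a$.
\end{itemize}
\end{theorem}

Taking $f_i(x)=(x+i)/q_i$, so that $a=1/q_1$ and $b=1/(q_0(q_1-1))$, we obtain a decision in the six cases of \cite{KLZ} mentioned above.

Next we ask which sets can occur as $\uf$. A \emph{segment} is a compact interval, possibly a point. Given $S\subset\RR$, two segments are \emph{equivalent} if some increasing bijection between them preserves membership in $S$. We use the same word when the two segments carry different sets. The \emph{regular} segments for $S$ form the smallest family that contains a segment $I$ in each of the following cases.
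\begin{itemize}
\item[(R1)] The interior of $I$ misses $S$.
\item[(R2)] $I=[x,z]$, where $[x,y]$ and $[y,z]$ are regular for some $y$.
\item[(R3)] A strictly monotone sequence starts at one end of $I$ and converges to the other, and the segments between consecutive terms are regular and mutually equivalent.
\item[(R4)] The interior of $I$ contains countably many disjoint regular segments, called \emph{blocks}, whose union is dense in $I$. They fall into finitely many equivalence classes, and between any two blocks lies a block of each class. All remaining interior points of $I$ belong to $S$.
\end{itemize}
We call $S$ a \emph{regular set} if it has no interior points and lies in a regular segment. These rules adapt the operations on linear orders of L\"auchli and Leonard \cite{LL}, which also generate the regular words of Courcelle and Heilbrunner \cite{C,He}.

\begin{theorem}\label{t14}\mbox{}
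\begin{itemize}
\item[\rm (i)] The univoque set of every system is regular.
\item[\rm (ii)] For every regular set $S$ there is an increasing homeomorphism of $S$ onto the univoque set of a system with rational digits and rational bases $q_i>1$.
\end{itemize}
\end{theorem}

For $X\subset\RR$ let $X^{(\alpha)}$ be the sets obtained by removing isolated points transfinitely. The \emph{Cantor--Bendixson rank} of $X$ is the least $\alpha$ with $X^{(\alpha+1)}=X^{(\alpha)}$.

\begin{corollary}\label{c15}
Up to increasing homeomorphisms of $\RR$, there are only countably many univoque sets of systems. For every system, $\uf$ and $\ufc$ have finite Cantor--Bendixson rank.
\end{corollary}

Our last result shows that the hypothesis \eqref{11} cannot be dropped. For a finite set $A\subset\RR$ let $\uu_{A,q}$ be the set of numbers with exactly one representation $\sum c_iq^{-i}$, $c_i\in A$.

\begin{theorem}\label{t16}\mbox{}
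\begin{itemize}
\item[\rm (i)] There are a finite set $A$ and an integer $q>1$ such that $\overline{\uu_{A,q}}\setminus\uu_{A,q}$ is uncountable.
\item[\rm (ii)] For every countable ordinal $\alpha$ there are a finite set $A$ and an integer $q>1$ such that the Cantor--Bendixson rank of $\uu_{A,q}$ exceeds $\alpha$.
\end{itemize}
\end{theorem}

As in \cite{BDJ}, we study $\uf$ through the map $T$. One-sided orbits and graphs of intervals are standard tools for piecewise monotone maps; see Hofbauer \cite{Ho}. Section~\ref{s2} collects the basic facts, including Lemma~\ref{l23}, which takes the place of the lexicographic arguments of the classical theory. We prove Theorem~\ref{t11} in Section~\ref{s3}, and Theorems~\ref{t12} and \ref{t13} in Section~\ref{s4}. The classification occupies Section~\ref{s5}, and the counterexamples Section~\ref{s6}.

\section{Some preliminary results}\label{s2}

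We fix a system $F$ and a number $\lambda>1$ such that every $f_i$ has Lipschitz constant at most $1/\lambda$. For a side $\xi$ we write $\xi_n=T^n\xi$, and $x_n$ for the base point of $\xi_n$.

A subinterval of $J$ that misses $E_0$ either misses $D$ or lies in $D$. In the second case $T$ maps it homeomorphically onto an interval at least $\lambda$ times as long. By \eqref{11} every side is covered by some $J_i$. Hence a point of $E_0\cap D$ is an endpoint of $J$, and so is its image under $T$. If $T\xi$ is defined, then small neighborhoods of $\xi$ lie in $D$, and $T$ maps them onto neighborhoods of $T\xi$.

\begin{lemma}\label{l21}\mbox{}
\begin{itemize}
\item[\rm (i)] A point or a side has a unique expansion if and only if all its iterates under $T$ are defined. In particular, for $x\in D$ we have $x\in\uf\Longleftrightarrow Tx\in\uf$.
\item[\rm (ii)] If $T\xi$ is defined, then $\xi$ is accessible if and only if $T\xi$ is.
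\item[\rm (iii)] A side that is not univoque has a neighborhood missing $\wf$.
\item[\rm (iv)] If $x\in J\setminus\uf$, then $f_w(x)\notin\uf$ for every word $w$. The set $\uf$ has no interior points.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{11} every point and every side has an expansion. The expansions of $x$ consist of a letter $i$ with $x\in J_i$, followed by an expansion of $f_i^{-1}(x)$, and similarly for sides. This gives (i), (ii) and the first assertion of (iv).

A side with two expansions has a neighborhood in $J_w\cap J_{w'}$ for two different words of equal length. No side based in this neighborhood is univoque, which proves (iii).

Finally, $J$ is connected and $m\ge2$, so some point $z$ lies in two of the $J_i$. The points $f_w(z)$ are dense in $J$ and lie outside $\uf$.
\end{proof}

The side at an endpoint of $J_j$ that points away from $J_j$ is called an \emph{outer side} of $J_j$. No such side exists at an endpoint of $J$.

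\begin{lemma}\label{l22}\mbox{}
\begin{itemize}
\item[\rm (i)] Every critical side is an outer side of some $J_j$. There are at most $2m-2$ pairs $(j,\eta)$ such that $\eta$ is an outer side of $J_j$, at most $m-1$ for each direction.
\item[\rm (ii)] The base point of a univoque side lies in $\uf$ if and only if the orbit of this side contains no critical side.
\item[\rm (iii)] A univoque side has a finite orbit if and only if its expansion is ultimately periodic.
\end{itemize}
\end{lemma}

\begin{proof}
If $J_j$ contains the base point of a side without covering it, then the side is an outer side of $J_j$. Some $J_j$ contains $\min J$ and some $J_j$ contains $\max J$, so (i) follows. If $\xi$ is univoque, then $\xi_n$ is critical exactly when $x_n\notin D$, which gives (ii). For (iii), note that a tail of the expansion determines $x_n$, and that $x_n$ has at most two sides.
\end{proof}

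The \emph{far end} of a neighborhood of a side is its endpoint other than the base point.

\begin{lemma}\label{l23}
Let $Z\subset J$ satisfy $T^{-1}(Z)\subset Z$, and let $\xi$ be a univoque side with a neighborhood missing $Z$. Then each $\xi_n$ has a largest neighborhood $G_n$ missing $Z\cup E$. Moreover,
\begin{itemize}
\item[\rm (i)] the far end of $G_n$ belongs to $E$ for infinitely many $n$;
\item[\rm (ii)] if $x_n\in Z$ for all large $n$, then the orbit of $\xi$ is finite.
\end{itemize}
\end{lemma}

\begin{proof}
The interval $G_0$ exists because $E$ is finite. If $G_n$ exists, then it lies in $D$, and $T(G_n)$ is a neighborhood of $\xi_{n+1}$ missing $Z$. So $G_{n+1}$ exists. If $T(G_n)$ meets $E$, then the far end of $G_{n+1}$ is in $E$. Otherwise $|G_{n+1}|\ge\lambda|G_n|$. As $J$ is bounded, (i) follows.

For (ii), use (i) to choose large indices $k<l$ such that $G_k$ and $G_l$ have the same far end and $\xi_k$, $\xi_l$ have the same direction. If $x_k\ne x_l$, then $x_k\in G_l$ or $x_l\in G_k$. This is impossible because both points are in $Z$. Hence $\xi_k=\xi_l$.
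\end{proof}

\section{Proof of Theorem \ref{t11}}\label{s3}

(i) An expansion of a side is an expansion of its base point, so $\uf\subset\wf$. The set $\wf$ is closed by Lemma~\ref{l21}~(iii). By Lemma~\ref{l22}~(ii), each point of $\wf\setminus\uf$ has the form $f_w(e)$, where $e$ is the base point of a univoque critical side. This gives the remaining assertions.

(ii) Let $N$ be a neighborhood of a univoque side $\xi$. As long as the intervals $N,T(N),\ldots$ miss $E_0$, they lie in $D$ and grow geometrically. So there is a first $n$ such that $T^n(N)$ meets $E_0$.

Let $e$ be the point of $E_0\cap T^n(N)$ nearest to $x_n$, and let $\eta$ be the side of $e$ facing $x_n$. Since $e$ is interior to $J$, we have $e\notin D$, whereas the open interval between $e$ and $x_n$ lies in $D$. Thus $\eta$ is critical, and hence univoque. Pulling it back to $N$, we see that $N$ meets $\wf\setminus\uf$.

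Consequently $\wf\setminus\uf$ is dense in $\wf$, and the closed set $\wf$ has no isolated points. The nonempty relatively open subset $N\cap\wf$ is therefore uncountable, and by (i) it meets $\uf$. This proves $\ufc=\wf$.

(iii) Let $(c_i)$ be the expansion of $\xi$. Any other expansion of $x$ begins with $c_1\ldots c_nj$, where $j\ne c_{n+1}$ and $x_n\in J_j$. These two conditions say exactly that $\xi_n$ is an outer side of $J_j$. Then $f_j^{-1}(x_n)$ is an endpoint of $J$, so there is just one continuation. The number of expansions of $x$ is thus
\begin{equation}\label{31}
1+\bigl|\set{(n,j):\xi_n\text{ is an outer side of }J_j}\bigr|.
\end{equation}
If the orbit of $\xi$ contains a periodic critical side, this equals $\aleph_0$. Otherwise no critical side is visited twice, and Lemma~\ref{l22}~(i) gives the bound $2m-1$. If all $f_i$ are increasing, then all $\xi_n$ have the same direction and the bound is $m$. \qed

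\begin{remark}
In the setting of \cite{DK} all left critical sides have the image $1^-$, and each is an outer side of one interval only. With the mirror symmetry, \eqref{31} then gives two expansions for $q\in\uu$ and $\aleph_0$ expansions for $q\in\overline\uu\setminus\uu$, as in \cite[Theorem 1.3]{DK}.
\end{remark}

\section{Proof of Theorems \ref{t12} and \ref{t13}}\label{s4}

\begin{lemma}\label{l41}\mbox{}
\begin{itemize}
\item[\rm (i)] If a cell $I\subset D$ is not marked, then the endpoints of $T(I)$ belong to $E$.
\item[\rm (ii)] A cell meets $\uf$ if and only if a path leads from it to a marked cell.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The definition of $E$ and the inclusion $T(E_0\cap D)\subset E_0$ give $T(E\cap D)\subset E$. This deals with an endpoint of $I$ lying in $D$. At an endpoint outside $D$, the side covered by $I$ is critical. Its orbit is finite because (M1) fails, so its image is based in $E$.

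(ii) We first show that a univoque side $\xi$ with an infinite orbit is accessible. The sides $\xi_n$ are distinct, so only finitely many are critical, and $x_n\in\uf$ for large $n$. The claim now follows from Lemma~\ref{l23}~(ii) with $Z=\uf$.

Hence every marked cell meets $\uf$. If $I\to I'$ and $I'$ meets $\uf$, then so does $I$. This proves one implication.

Conversely, let $x\in I\cap\uf$, and suppose that no marked cell can be reached from $I$. By (i) and the failure of (M2), the points $T^nx$ lie in cells $I_n$ that form an infinite path. The edges used infinitely often form a strongly connected graph. If each of its vertices has only one outgoing edge in this graph, then the expansion of $x$ is ultimately periodic with period at most $\nu$. Some $I_n$ then satisfies (M3), a contradiction.

So some cell $I_n=(y,z)$ is the starting point of two closed paths of length at most $\nu$ with different first edges. Composing the maps $f_i$ along these paths, we get contractions $g,h:I_n\to I_n$ with disjoint images. A fixed point of $g$, $h$ or $g\circ h$ in $I_n$ would have its whole orbit in $D$, and (M3) would hold. Thus each of these three maps fixes $y$ or $z$.

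It follows that $g$ and $h$ are increasing. Their images being disjoint, they fix different endpoints, say $g(y)=y$ and $h(z)=z$. But then $g(h(y))>g(y)=y$ and $g(h(z))=g(z)<z$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t12}]
Accessible sides are univoque by Lemma~\ref{l21}~(iii). The rest of (ii) was shown in the preceding proof, in view of Lemma~\ref{l22}~(iii). A number outside $\uf$ lies in $\ufc$ if and only if it has an accessible side, so (i) follows from Lemmas~\ref{l21}~(ii) and \ref{l22}~(ii).

For (iii), let $\eta$ be the periodic side in question. The sides $T^j\eta$ are based in $E$, so each has a cell $I_j\subset D$ as a neighborhood, and $I_0=I$. By Lemmas~\ref{l21}~(ii) and \ref{l41}~(ii), it suffices to show that $\eta$ is accessible if and only if $I$ meets $\uf$.

One direction is trivial. If $\eta$ is not accessible, then Lemma~\ref{l23}~(i) with $Z=\uf$ shows that some $I_j$ misses $\uf$. This cell is not marked, so $I_{j+1}\subset T(I_j)$ by Lemma~\ref{l41}~(i), and $I_{j+1}$ misses $\uf$ too. Going round the cycle, we find that $I$ misses $\uf$.
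\end{proof}

\begin{proof}[Proof of Theorem \ref{t13}]
By symmetry we only prove (i). By Theorem~\ref{t12}~(ii) we may assume that $a^-$ is univoque and that its orbit ends in a cycle. All sides in this orbit are left sides $y^-$. Their expansions begin with $0$ if $y\le a$ and with $1$ if $y>b$, and no other values of $y$ occur.

Suppose that the expansion of $a^-$ has a tail $v^\infty$, where $v$ begins with $1$ and $f_v(a)\le b$. If $p$ is the fixed point of $f_v$, then $p^-$ is in the orbit and $p>b$. The intervals $f_v^k([a,b])$, $k\ge0$, miss $\uf$. Consecutive ones intersect and they converge to $p$, so their union contains $[a,p)$. Hence neither $p^-$ nor $a^-$ is accessible.

Now suppose that there is no such tail. The cycle uses the digit $1$, because $0^\infty$ represents $\min J$, which has no left side. Let $p$ be the smallest base point of the cycle that exceeds $b$. Write the expansion of $a^-$ as $wv^\infty$, where $v^\infty$ is the expansion of $p^-$. We claim that every nonempty suffix $u$ of $v$ satisfies
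\begin{equation}\label{41}
f_u(p)\le a\quad\text{or}\quad f_u(a)>b.
\end{equation}
Indeed, $f_u(p)$ is a base point of the cycle, so it is either at most $a$ or at least $p$. If $f_u(p)=p$, then $u^\infty=v^\infty$, and $f_u(a)>b$ by assumption. If $f_u(p)>p$ and $f_u(a)\le b$, then $p=f_u(y)$ for some $y\in(a,p)$. Since $p^-$ is univoque, $y^-$ belongs to its orbit, contrary to the choice of $p$. This proves \eqref{41}.

Put $H=(a-\varepsilon,p)$ with a small $\varepsilon>0$. By \eqref{41} we have $f_u(H)\subset D$ for all nonempty suffixes $u$ of $v$, and $f_v(H)\subset H$. The intervals $f_v^k(H)$ are shrinking neighborhoods of $p^-$, and $f_w(p^-)=a^-$. So for large $k$ we have $f_u(H)\subset D$ for all nonempty suffixes $u$ of $wv^k$, and
\begin{equation*}
f_{wv^k}(H)\subset(a-\varepsilon/2,a).
\end{equation*}
Since $[a-\varepsilon/2,a]\subset H$, the fixed point of $f_{wv^k}$ lies in $(a-\varepsilon/2,a)$. Its orbit stays in $D$, so it belongs to $\uf$. As $\varepsilon$ can be arbitrarily small, $a^-$ is accessible.
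\end{proof}

\section{Proof of Theorem \ref{t14} and Corollary \ref{c15}}\label{s5}

\begin{lemma}\label{l51}
Let $I$ be a regular segment for a set $S$.
\begin{itemize}
\item[\rm (i)] Every subsegment of $I$ is regular.
\item[\rm (ii)] If a monotone bijection of $I$ onto a segment $I'$ preserves membership in $S$ at interior points, then $I'$ is regular.
\end{itemize}
\end{lemma}

\begin{proof}
Both parts follow by induction on the construction of $I$.

In (i), the rules (R1) and (R2) are immediate. Under (R3), a nondegenerate subsegment consists of finitely many parts of the given segments, and possibly a tail that again satisfies (R3). Under (R4), consider a nondegenerate subsegment not contained in a block. Cut off its intersections with the blocks containing its endpoints, if there are any. The closure of the remainder satisfies (R4), and we reassemble by (R2).

In (ii), each rule is carried over directly, except that in (R3) we first split off the initial segment by (R2).
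\end{proof}

\begin{proof}[Proof of Theorem \ref{t14} (i)]
Take $S=\uf$. By Lemma~\ref{l21}~(iv) it suffices to show that $J$ is regular. Call a side \emph{regular} if the closure of one of its neighborhoods is regular. By compactness, Lemma~\ref{l51}~(i) and (R2), a segment in $J$ is regular if and only if all sides that it covers are regular.

Sides that are not univoque are regular by (R1). If $T\xi$ is defined, then by Lemma~\ref{l51} the side $\xi$ is regular if and only if $T\xi$ is. Hence the set $Z$ of base points of irregular sides is a closed subset of $\wf$, and for $x\in D$ we have $x\in Z\Longleftrightarrow Tx\in Z$. We assume that $Z\ne\varnothing$ and derive a contradiction.

\emph{Step 1. Every neighborhood of an irregular side meets $Z$.} Otherwise Lemma~\ref{l23} provides a periodic irregular side $\eta$ with a neighborhood missing $Z$. Let $T^n\eta=\eta$, and let $f_v$ be the inverse of $T^n$ on a small neighborhood of $\eta$. This map is increasing and preserves membership in $\uf$ there. For $t$ in this neighborhood, the segments between consecutive terms of $t,f_v(t),f_v^2(t),\ldots$ are equivalent. They are regular because they miss $Z$. So $\eta$ is regular by (R3), a contradiction.

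It follows that $Z$ is perfect, and that the closures of the components of $J\setminus Z$ are disjoint regular segments.

\emph{Step 2. These closures fall into finitely many equivalence classes.} Let $B$ be one that misses $E_0$. Its endpoints are in $Z\subset\wf$, so the component of $J\setminus E_0$ containing $B$ lies in $D$. On this component $T$ preserves both $Z$ and $\uf$. Thus $T(B)$ is another such closure, at least $\lambda$ times as long. After finitely many steps we reach one of the finitely many closures that meet $E_0$, and $B$ is equivalent to it or to its mirror image.

\emph{Step 3.} Take as blocks these closures, together with the points of $Z\setminus\uf$ lying in none of them. By Theorem~\ref{t11}~(i) and Step 2, there are countably many blocks, in finitely many classes. Their union contains $J\setminus\uf$ and is therefore dense.

Let $P\subset Z\cap\uf$ be the complement of this union. Since $Z\setminus P$ is countable and $Z$ is perfect, every open interval meeting $Z$ contains uncountably many points of $P$. This applies to the interval between two different blocks, and to the interval between two points of $P$.

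Among the nondegenerate segments with endpoints in $P$, choose one, $I$, containing blocks of as few classes as possible. Between any two blocks in $I$ there is another such segment, and by minimality it contains all the classes occurring in $I$. So $I$ is regular by (R4). This is impossible, because the interior of $I$ meets $Z$.
\end{proof}

For the converse we first put a regular set into a standard position. Call $S\subset[0,1]$ \emph{dyadic} if all points of $\overline S\setminus S$ are dyadic rationals and there are only finitely many different sets
\begin{equation}\label{51}
(2^nS-k)\cap[0,1],\qquad n\ge0,\quad 0\le k<2^n.
\end{equation}
Adding or removing the points $0$ and $1$ does not affect this property.

\begin{lemma}\label{l52}
Every nondegenerate regular segment is equivalent to $[0,1]$ carrying a dyadic set. This set can be taken from a fixed countable family.
\end{lemma}

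\begin{proof}
We construct a model by induction, adjusting the membership of $0$ and $1$ at the end of each step. For (R1) take the empty set. For (R2) place affine copies of the two models on the halves of $[0,1]$. For (R3) place copies of one model on the intervals $[2^{-k-1},2^{-k}]$, $k\ge0$, or on the intervals $[1-2^{-k},1-2^{-k-1}]$. These sets are dyadic.

For (R4) with $r$ classes, divide $[0,1]$ into consecutive segments
\begin{equation*}
A_0,B_1,A_1,\ldots,B_r,A_r.
\end{equation*}
Here $B_i$ is a point if the $i$th class consists of points, and all other segments are dyadic intervals. Let $\varphi_i$ be the increasing affine map of $[0,1]$ onto $A_i$. On every segment $\varphi_w(B_i)$, including $B_i$ itself, place a copy of the model of the $i$th class. Include all remaining interior points of $[0,1]$ in the set.

Every dyadic interval is the image under some $\varphi_w$ of a dyadic interval contained in no $A_i$. With finitely many exceptions, the latter interval lies in some $B_i$. So the family \eqref{51} is finite. Every omitted limit point is $0$, $1$, an endpoint of a block, or an omitted limit point of one of the copies. Hence the new set is dyadic.

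The segments $\varphi_w(B_i)$ satisfy (R4). Both they and the original blocks form countable linear orders without endpoints in which each class is dense. Cantor's back-and-forth argument gives an order isomorphism respecting the classes. Together with equivalences between corresponding blocks, it yields an increasing bijection between dense subsets of the two segments. This extends to the required equivalence.

Each model is specified by finitely many symbols, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t14} (ii)]
By (R1) and (R2), $S$ lies in the interior of a regular segment. By Lemma~\ref{l52} we may therefore assume that $S\subset(0,1)$ is dyadic. Since $S$ has no interior points, the dyadic rationals outside $S$ are dense. As the family \eqref{51} is finite, there is an $L$ such that every dyadic interval of length $2^{-n}$ in $[0,1]$ contains a point of $2^{-n-L}\ZZ\setminus S$.

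Call the components of $[0,1]\setminus(2^{-n}\ZZ\setminus S)$ the \emph{pieces of level} $n$. They are open intervals of length at most $2^{L+1-n}$. The \emph{type} of such a piece $Q=(x,y)$ is the pair $\bigl(2^n(Q-x),2^n((S\cap Q)-x)\bigr)$. By \eqref{51} there are finitely many types, so we may fix $n$ such that all of them occur at levels below $n$.

Let $Q_1<\cdots<Q_r$ be the pieces of level $n$, and let $\Lambda=\set{i:Q_i\cap S\ne\varnothing}$. On each $Q_i$ let $g$ be the increasing affine map onto a piece of lower level and the same type. Then $g$ preserves membership in $S$, and its slopes are powers of two greater than $1$. Up to finitely many points, $g(Q_i)$ is a union of consecutive pieces $Q_j$.

Call a word or sequence \emph{admissible} if $Q_j\subset g(Q_i)$ whenever the letter $j$ follows the letter $i$. The points whose itinerary through the pieces begins with a given admissible word $c_1\ldots c_k$ form an open interval of length at most $2^{1-k}$, which $g^{k-1}$ maps onto $Q_{c_k}$. For each $k$ these intervals are arranged in lexicographical order. We claim that
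\begin{equation}\label{52}
S=\Bigl\{x: g^k(x)\in\bigcup_{i\in\Lambda}Q_i\text{ for all }k\ge0\Bigr\}.
\end{equation}
The inclusion $\subset$ is clear. If $x$ belongs to the right side, then all these intervals around $x$ meet $S$, so $x\in\overline S$. Were $x\notin S$, it would be a dyadic rational. Some iterate would then lie in $2^{-n}\ZZ\setminus S$, and hence in no piece. This proves \eqref{52}.

Let $u_i$ and $v_i$ be the smallest and the largest admissible sequence beginning with $i$. They are ultimately periodic, since each letter determines the next. Their initial words describe exactly the intervals that share an endpoint with $Q_i$ and lie in it. So an admissible sequence is the itinerary of a point if and only if none of its tails is a $u_i$ or a $v_i$. By \eqref{52}, the itinerary map is thus an increasing homeomorphism of $S$ onto
\begin{equation*}
Y=\set{(c_k)\in\Lambda^\NN: u_{c_k}<c_kc_{k+1}\ldots<v_{c_k}\text{ for all }k}.
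\end{equation*}

Put $N=r+2$. The map $\pi((c_k))=\sum c_kN^{-k}$ is an increasing embedding of $\set{1,\ldots,r}^\NN$ into $(0,1)$. The complement of $O=\bigcup_{i\in\Lambda}(\pi(u_i),\pi(v_i))$ in $[0,1]$ is a finite union of nondegenerate segments with rational endpoints and length less than one. Let $F$ consist of the maps $(x+i)/N$, $0\le i<N$, and of the increasing affine maps of $[0,1]$ onto these segments. For this system $D=O$ and $Tx=Nx\bmod1$. Hence $\uf=\pi(Y)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c15}]
The first statement follows from Theorem~\ref{t14}~(i) and Lemma~\ref{l52}.

Let $X$ be $\uf$ or $\ufc$, and let $X^*$ be its largest subset without isolated points. This subset is closed in $X$. We show by induction that for each regular segment $I$ there is an $n$ such that $X^{(n)}$ and $X^*$ agree in the interior of $I$. Equivalent segments admit the same $n$.

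The case (R1) is trivial. In the other cases let $n$ serve for all constituent segments. Under (R2) or (R3), a division point lying in $X^{(n+1)}$ is a limit of points of $X^*$, so $n+1$ serves for $I$. Under (R4), removing the interiors of the blocks from $I$ leaves a perfect set, all but countably many points of which lie in $\uf$. Its intersection with $X$ is therefore contained in $X^*$, and $n$ serves for $I$. It remains to take a regular segment containing $J$ in its interior.
\end{proof}

\section{Proof of Theorem \ref{t16}}\label{s6}

For $C\subset\set{0,1}^\NN$ and a word $w$, put $C_w=\set{x:wx\in C}$. Call $C$ \emph{narrow} if the number of different sets $C_w$ with $w$ of length $n$ is bounded independently of $n$. Complements and finite unions of narrow sets are narrow. Bounds of this kind characterize finite automata that read a fixed auxiliary sequence along with their input; see \cite{KRSZ}. We shall store the auxiliary sequence in a real digit.

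Let $X(C)$ be the set of zero-one sequences having no tail in $\set{0^\infty,1^\infty}\cup1C$, where a sequence counts as one of its own tails.

\begin{lemma}\label{l61}
Let $C$ be nonempty, closed and narrow. There are a finite set $A\subset\RR$, an integer $q>1$ and an embedding $\pi:\set{0,1}^\NN\to\RR$ such that $\pi^{-1}(\uu_{A,q})=X(C)$ and $\pi(X(C))$ is relatively open in $\uu_{A,q}$.
\end{lemma}

\begin{proof}
For each $n\ge0$, number the nonempty sets $C_w$ with $w$ of length $n$ by elements of $\set{1,\ldots,r}$, giving $C$ the number $1$. Label all partial maps from $\set{1,\ldots,r}\times\set{0,1}$ to $\set{1,\ldots,r}$ as $\delta_t$, where the labels $t$ are distinct nonnegative multiples of $r+1$. Appending an $n$th letter to $w$ changes the number of $C_w$ according to one such map $\delta_{t_n}$. Since $C$ is closed, $(x_n)\in C$ if and only if the recursion
\begin{equation}\label{61}
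s_0=1,\qquad s_n=\delta_{t_n}(s_{n-1},x_n)
\end{equation}
is defined for all $n$.

Let $h$ be a multiple of $r+1$ exceeding all labels. Put $q=10h$ and $\tau_k=\sum_{i\ge1}t_{k+i}q^{-i}$, and define
\begin{align*}
A'&=\set{2h,\ hq-h,\ 2h-1+\tau_0}\cup\set{qs+2he-t-s':\delta_t(s,e)=s'},\\
A&=\set{0,h}\cup A'\cup(A'-hq),\qquad \pi(x)=\sum_{n\ge1} hx_nq^{-n}.
\end{align*}
Let $d\in\set{0,h}$ and $c\in A'$. Since $d\pm h\in A$, the consecutive digits $(d,c)$ can be replaced by $(d+h,c-hq)$, and $(d,c-hq)$ by $(d-h,c)$. So a unique expansion beginning with $0$ or $h$ uses only these two digits. The first digit divides $\uu_{A,q}$ into finitely many relatively closed, hence relatively open, sets. It remains to decide when $\pi(x)$ has an expansion $(c_n)\ne(hx_n)$.

A sequence $(c_n)\in A^\NN$ represents $\pi(x)$ if and only if the numbers
\begin{equation*}
\rho_0=0,\qquad\rho_n=q\rho_{n-1}+hx_n-c_n
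\end{equation*}
are bounded, and then $\rho_n=\sum_{i\ge1}(c_{n+i}-hx_{n+i})q^{-i}$. Each digit $c$ is within $2h$ of $q\sigma(c)$ for exactly one element $\sigma(c)$ of
\begin{equation*}
\Sigma=\set{0,h,-h}\cup\set{s,\,s-h:1\le s\le r}.
\end{equation*}
All representable numbers have absolute value at most $2h$. Therefore, in an expansion of $\pi(x)$,
\begin{equation*}
|\rho_n-\sigma(c_{n+1})|\le\frac{4h}q+\frac h{q-1}<0.6 .
\end{equation*}
Also $0\le\tau_k<0.2$. So if $\rho_n$ equals $\sigma$ or $\sigma-\tau_k$ with an integer $\sigma$, then $\sigma=\sigma(c_{n+1})\in\Sigma$. Inspecting the digits, we find that exactly the following steps from $\rho_{n-1}$ to $\rho_n$ satisfy this restriction:
\begin{itemize}
\item from $0$ to $0$, $h$ or $-h$, for either value of $x_n$;
\item from $h$ to $h$ if $x_n=0$, and from $-h$ to $-h$ if $x_n=1$;
\item from $0$ or $-h$ to $1-h-\tau_0$ if $x_n=1$;
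\item from $s-\tau_k$ or $s-h-\tau_k$ to $s'-hx_n-\tau_{k+1}$ if $\delta_{t_{k+1}}(s,x_n)=s'$.
\end{itemize}
To check the last item, note that the digit belonging to $\delta_t(s,e)=s'$ gives
\begin{equation*}
\rho_n+\tau_{k+1}=s'+(t-t_{k+1})+h(x_n-2e).
\end{equation*}
Reducing modulo $r+1$, we see that this lies in $\Sigma$ only if it equals $s'$ or $s'-h$. Reduction modulo $h$ then gives $t=t_{k+1}$, and finally $e=x_n$.

A second expansion corresponds to an infinite chain of these steps that leaves $0$. By \eqref{61}, such a chain exists if and only if $x$ has a tail in $\set{0^\infty,1^\infty}\cup1C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t16}]
(i) Apply Lemma~\ref{l61} to the set $C$ of sequences vanishing at all odd places. Then $X(C)$ contains every sequence ending with $(110)^\infty$, so it is dense in $\set{0,1}^\NN$. The uncountable set $\pi(1C)$ therefore lies in $\overline{\uu_{A,q}}\setminus\uu_{A,q}$.

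(ii) Let $\prec$ be a well-ordering of $\NN=\set{1,2,\ldots}$ of type greater than $\alpha$. Put $a_k=9^k$ and $b_k=3\cdot9^k$. For $j\prec k$ choose $L_{kj}=a_k+N_{kj}b_k$ with $N_{kj}\in\NN$, in such a way that the \emph{windows} $[L_{kj}-b_k,L_{kj}+1+a_j]$ are pairwise disjoint. The \emph{gaps} of a sequence are the distances between its consecutive ones. We define three open sets of sequences:
\begin{itemize}
\item $x\in O_1$ if the gaps of $1x$ begin with $(a_k,a_k)$, $(b_k,b_k)$, $(b_k,1)$ or $(1,a_k)$ for some $k$;
\item $x\in O_2$ if the gaps of $1x$ begin with $(a_k,b_k)$ for some $k$;
\item $x\in O_3$ if, for some $j\prec k$, the first occurrence of $11$ in $x$ starts at place $L_{kj}$, and $x$ reads $10^{b_k-1}110^{a_j-1}1$ in the corresponding window.
\end{itemize}

These sets are narrow. Let $w$ have length $n$. For $i=1,2$, the set $(O_i)_w$ is empty or the whole space unless $w$ is $0^n$, $10^{n-1}$, or $0^{g-1}10^{n-g}$ with a power $g$ of $3$ satisfying $g\le n<4g$. There are at most four such words. The set $(O_3)_w$ is empty or the whole space unless $w$ contains no $11$, or $n$ lies in a window whose requirements $w$ has met so far. In these cases it is determined by $n$, by the last letter of $w$, and by whether the second alternative holds.

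Let $C$ be the complement of $O_1\cup(O_2\cap O_3)$. It is closed and narrow, and it contains $0^\infty$. A sequence in $X(C)$ has infinitely many gaps, each equal to $1$, some $a_k$ or some $b_k$. A gap $1$ is followed by some $a_k$, and a gap $b_k$ by $b_k$ or $1$. A gap $a_k$ is followed either by $a_k$, or by $b_k,\ldots,b_k,1,a_j$ with $j\prec k$. Since $\prec$ is a well-ordering, the gaps are ultimately constant. Thus $X(C)$ is a countable $G_\delta$ set, and by Baire's theorem each of its nonempty relatively closed subsets has an isolated point.

Let $X_k$ be the set of sequences that begin with $1$ and whose gaps are
\begin{equation*}
(a_{k_1})^{n_1}(b_{k_1})^{N_{k_1k_2}}\,1\,(a_{k_2})^{n_2}(b_{k_2})^{N_{k_2k_3}}\,1\ldots(a_{k_p})^\infty,
\end{equation*}
where $p\ge1$, $k_1\succ\cdots\succ k_p=k$, $n_i\ge1$, and exponents denote repetition. Then $\varnothing\ne X_k\subset X(C)$. If $j\prec k$, each element of $X_k$ is a limit of elements of $X_j$. By transfinite induction, $X_k\subset X(C)^{(\beta)}$, where $\beta$ is the position of $k$ in the well-ordering.

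Hence $X(C)^{(\alpha)}$ is nonempty and has an isolated point. By Lemma~\ref{l61}, $X(C)$ is homeomorphic to a relatively open subset of $\uu_{A,q}$. So $\uu_{A,q}^{(\alpha)}$ has an isolated point too, and the rank of $\uu_{A,q}$ exceeds $\alpha$.
\end{proof}

\end{document}
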